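\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Parabolic problems with matrix weights]{Calder\'on--Zygmund estimates for parabolic problems with matrix weights and no regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
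We prove Calder\'on--Zygmund estimates for the parabolic $p$-Laplace equation with a degenerate or singular matrix weight $\M(x,t)$ of bounded condition number. For $p>2n/(n+2)$ and every $\sigma>0$ we show that
$$
|\M F|^p|F|^\sigma\in L^1_{\loc}\ \Longrightarrow\ |\M Du|^p|Du|^\sigma\in L^1_{\loc},
$$
provided $\log\M(\cdot,t)$ is small in $\BMO$ for almost every $t$. Only integrability is required in the time variable. This is a case of a theorem for generalized Orlicz growth, which also covers double phase and variable exponent equations whose coefficient or exponent is merely measurable in time. If smallness is replaced by a Muckenhoupt condition in space, the implication holds for small $\sigma$. The proof freezes the logarithm of the growth function on each time slice and tests the equation by means of an $L^2$-projection onto Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

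This paper concerns parabolic equations modeled on
\begin{equation}\label{model}
u_t-\dive\big(|\M Du|^{p-2}\M^2Du\big)=-\dive\big(|\M F|^{p-2}\M^2F\big)\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. The weight $\M:\R^n\times(0,T)\to\R^{n\times n}$ is measurable, symmetric and positive definite, with
\begin{equation}\label{cond}
|\M(x,t)|\,|\M(x,t)^{-1}|\le\Lambda
\end{equation}
in the spectral norm. Its size $\omega=|\M|$ need not be bounded above or away from zero.

For $\M={\rm I}_n$ and $p>2n/(n+2)$, Kinnunen and Lewis \cite{KL1} proved higher integrability of $Du$, and Acerbi and Mingione \cite{AM} proved that $Du$ is as integrable as $F$. Coefficients that lie between two positive constants may be just measurable in time \cite{Kr,BOR}. For degenerate weights the elliptic theory is well developed. After the linear estimates of \cite{CMP}, Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} introduced the condition that $\log\M$ be small in $\BMO$. Byun, Cho and Ryu \cite{BCR} carried it over to double phase growth; see also \cite{BK,ADKO}. The weighted parabolic gradient estimates known to us, such as \cite{DP,FP}, concern linear equations. For \eqref{model} with $p\ne2$ we know of no Calder\'on--Zygmund estimate, even when $\M$ does not depend on $t$.

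A related question arises under nonstandard growth. Gradient estimates are available for the $p(x,t)$-Laplacian \cite{ZP,BD,BB}, for parabolic double phase problems \cite{KKM,K,KO,SS} and for generalized Orlicz growth \cite{HO}. To our knowledge, all of them restrict the oscillation of the growth function in time, so that it can be frozen on an intrinsic cylinder. Existence and uniqueness, on the other hand, need no such restriction \cite{BGS}.

Our aim is to resolve both issues with one theorem. For an equation with growth function $H(x,t,\cdot)$ and any $\sigma>0$, we prove
\begin{equation}\label{impl}
H(\cdot,|F|)|F|^\sigma\in L^1_{\loc}\ \Longrightarrow\ H(\cdot,|Du|)|Du|^\sigma\in L^1_{\loc}
\end{equation}
under a small oscillation condition \emph{in the space variable alone}. For \eqref{model} this says that $F\in L^{p+\sigma}_{\loc}(\omega^p\,dx\,dt)$ implies the same for $Du$. For small $\sigma$ it is enough that $\omega^p(\cdot,t)$ be bounded in the Muckenhoupt class $\mathcal A_{p(n+2)/(2n)}$. When $p=2$, this is the class $\mathcal A_{1+2/n}$ that appears in the Harnack inequality of Chiarenza and Serapioni \cite{CS}.

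We take two ideas from \cite{BCR}. The first, which goes back to \cite{BDGP}, is to replace a weight by its logarithmic mean, with errors independent of the size of that mean. The second is to justify test functions by dominating their mollifications with a maximal function. We do not use comparison problems on cylinders. Instead we test with $u-v$, where $v(\cdot,t)$ is the $L^2$-projection of $u(\cdot,t)$ onto the $\lambda$-Lipschitz functions. The parabolic term is then the derivative of a squared distance, and everything else can be estimated at a fixed time. Two facts make this work. First, $v=u$ wherever a maximal function of $Du$ is small, so the projection is a Lipschitz truncation in the sense of \cite{AF,KL2}. Second, the flux evaluated at $Dv$ contributes an almost nonnegative term. To prove this we adapt the resolvent argument of Brezis and Stampacchia \cite{BS} to an operator frozen on Whitney balls.

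Section~\ref{sec2} states the results. Section~\ref{sec3} constructs the test functions, Section~\ref{sec4} treats the frozen reference problem, and Section~\ref{sec5} completes the proofs by level set estimates. We do not treat systems, boundary estimates, or the optimal size of the smallness constant.

\section{Preliminaries and main results}\label{sec2}

\subsection{Weights and auxiliary lemmas}
We write $(g)_B=\fint_Bg\,dx$, and $(w)^{\log}_B=\exp\,(\log w)_B$ for a weight $w$. By Jensen's inequality, $(w)_B^{\log}\le(w)_B$. The seminorm $|g|_{\BMO(D)}$ is the supremum of $\fint_B|g-(g)_B|\,dx$ over the balls $B\subset D$. The symbol $\phi_r$ denotes a standard radial mollifier supported in $B_r(0)$. The first lemma is a consequence of the John--Nirenberg inequality.

\begin{lemma}[\cite{BDGP}]\label{lem:JN}
For $k\ge1$ and $\eps\in(0,1]$ there is $\delta=\delta(n,k,\eps)>0$ such that $|\log w|_{\BMO(B)}\le\delta$ implies
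$$
\fint_B\Big|\frac{w}{(w)^{\log}_B}-1\Big|^k+\Big|\frac{(w)^{\log}_B}{w}-1\Big|^k\,dx\le\eps^k .
$$
\end{lemma}

We also use a standard Whitney-type covering.

\begin{lemma}[{\cite[Section 1.4]{Ho}}]\label{lem:cover}
Let $\ell$ be $1$-Lipschitz on $\R^n$ and bounded between two positive constants. There is a locally finite family of balls $B_i=B_{r_i}(x_i)$, $r_i=\ell(x_i)/20$, with overlap at most $c(n)$, and a partition of unity $0\le\psi_i\in C_0^\infty(B_i)$ with $|D^k\psi_i|\le c(n)r_i^{-k}$ for $k=1,2$.
\end{lemma}

Note that $19r_i\le\ell\le21r_i$ on $B_i$, and hence $B_j\subset4B_i$ whenever $B_j$ meets $B_i$.

\subsection{Main results}
Let $1<p\le q<\infty$, and let $H:\Omega_T\times[0,\infty)\to[0,\infty)$ be a Carath\'eodory function such that
\begin{equation}\label{H}
0<H(\cdot,1)\in L^1(\Omega_T),\qquad \frac{H(x,t,\lambda)}{\lambda^{p}}\text{ is nondecreasing and }\frac{H(x,t,\lambda)}{\lambda^{q}}\text{ is nonincreasing in }\lambda .
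\end{equation}
We often omit the variables $(x,t)$. From \eqref{H} we obtain Young's inequality
\begin{equation}\label{young}
\frac{H(\lambda)}{\lambda}\,\mu\le\eps H(\lambda)+\eps^{1-q}H(\mu),\qquad \eps\in(0,1].
\end{equation}
We consider the equation
\begin{equation}\label{eq}
u_t-\dive A(x,t,Du)=-\dive G(x,t,F)\quad\text{in }\Omega_T,
\end{equation}
where $H(\cdot,|F|)\in L^1(\Omega_T)$ and the Carath\'eodory fields $A$ and $G$ satisfy, for some $0<\nu\le L$,
\begin{equation}\label{growth}
\big(|A(\xi)|+|G(\xi)|\big)|\xi|\le LH(|\xi|),\qquad \<A(\xi),\xi\>\ge\nu H(|\xi|).
\end{equation}
For large $\sigma$ we also require, for some $\vartheta\in(0,1]$ and all $|\xi_1|,|\xi_2|\le\lambda$,
\begin{equation}\label{mono}
\<A(\xi_1)-A(\xi_2),\xi_1-\xi_2\>\ge0,\qquad
|A(\xi_1)-A(\xi_2)|\le L\frac{H(\lambda)}{\lambda}\Big(\frac{|\xi_1-\xi_2|}{\lambda}\Big)^{\vartheta}.
\end{equation}

Fix $m\in[2,\infty]$. A \emph{solution} is a function
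$$
u\in L^\infty(0,T;L^m(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))\quad\text{with}\quad H(\cdot,|Du|)\in L^1(\Omega_T)
$$
that satisfies \eqref{eq} in the sense of distributions. The fluxes are integrable by \eqref{young} with $\mu=1$. The choice $m=2$ gives the usual energy class. We put $\beta=1+n/m$ and assume
\begin{equation}\label{pm}
p>p_m:=\frac{2n}{n+m}=2-\frac2\beta .
\end{equation}
This is the standard condition for local estimates in the unweighted case \cite{DiB}. It is void for bounded solutions.

Next fix $R_0\in(0,1]$ and
$$
K\ge\max\big\{1,K_0\|u\|_{L^\infty(0,T;L^m(\Omega))}\big\},
$$
where $K_0=K_0(n)$ is specified in Section~\ref{sec3}. We call a pair $(B_r,\lambda)$ \emph{admissible} if $B_r\subset\Omega$, $r\le R_0$ and $1\le\lambda\le Kr^{-\beta}$. We normalize $A$ at height $\lambda$ by
$$
A_\lambda(x,t,\xi)=\frac{\lambda A(x,t,\lambda\xi)}{H(x,t,\lambda)},\qquad
\Theta_\lambda[B](x,t)=\sup_{|\xi|\le2}\big|A_\lambda(x,t,\xi)-(A_\lambda(\cdot,t,\xi))_B\big| .
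$$

\begin{definition}
The pair $(\log H,A)$ is \emph{$\delta$-vanishing in space} if, for a.e.\ $t$ and all admissible $(B,\lambda)$,
$$
\fint_B\big|\log H(x,t,\lambda)-(\log H(\cdot,t,\lambda))_B\big|\,dx\le\delta
\quad\text{and}\quad
\fint_B\Theta_\lambda[B](x,t)\,dx\le\delta .
$$
\end{definition}

Given $B_{4R}\subset\Omega$ with $4R\le R_0$, and $0\le t_0<t_1<t_2\le T$, we set
\begin{gather*}
Q=B_{4R}\times(t_0,t_2),\qquad Q'=B_{R/2}\times(t_1,t_2),\qquad \Gamma=\int_{t_0}^{t_1}\fint_{B_{4R}}H(x,t,1)\,dx\,dt,\\
\mu_0=KR^{-\beta},\qquad \mu_1=\big(K^{2-p_m}/\Gamma\big)^{1/(p-p_m)},\qquad \mu_*=\max\{\mu_0,\mu_1\}.
\end{gather*}
We abbreviate $\data=(n,p,q,\nu,L,m)$.

\begin{theorem}\label{thm1}
Let $u$ be a solution to \eqref{eq} under \eqref{H} and \eqref{growth}--\eqref{pm}, and let $\sigma>0$. There are $\delta,c>0$, depending only on $\data$, $\vartheta$ and $\sigma$, with the following property. If $(\log H,A)$ is $\delta$-vanishing in space, then for all cylinders as above
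\begin{equation}\label{est}
\iint_{Q'}H(|Du|)|Du|^\sigma\le c\,\mu_*^\sigma\iint_Q\big[H(|Du|)+H(\mu_*)\big]+c\iint_QH(|F|)|F|^\sigma .
\end{equation}
In particular, \eqref{impl} holds.
\end{theorem}

\begin{theorem}\label{thm2}
Let $u$ be a solution to \eqref{eq} under \eqref{H} and \eqref{growth}. Let $1<s<p$ with $sp_m<p$, and suppose that for a.e.\ $t$ and all admissible $(B,\lambda)$
\begin{equation}\label{As}
\fint_BH(x,t,\lambda)\,dx\,\Big(\fint_BH(x,t,\lambda)^{-\frac1{s-1}}\,dx\Big)^{s-1}\le c_0 .
\end{equation}
Then there is $\sigma_0=\sigma_0(\data,s,c_0)>0$ such that \eqref{est} holds for $0<\sigma\le\sigma_0$, with $c=c(\data,s,c_0,\sigma)$.
\end{theorem}

In the next statement $G=A$, and the hypotheses on time slices are uniform in $t$. The word ``small'' refers to a threshold that depends only on $n$, $\Lambda$ and the exponents, including $\sigma$.

\begin{corollary}\label{cor}
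Assume \eqref{cond}, \eqref{pm} and $H(\cdot,1)\in L^1(\Omega_T)$, and let $u$ be a solution.
\begin{enumerate}
\item Let $A=|\M\xi|^{p-2}\M^2\xi$ and $H=(\omega\lambda)^p$. Then \eqref{impl} holds for any given $\sigma>0$ if $|\log\M(\cdot,t)|_{\BMO(\R^n)}$ is small. It holds for small $\sigma$ if $\omega^p(\cdot,t)$ is bounded in $\mathcal A_{\min\{p,p/p_m\}}$.

\item Let $A=|\M\xi|^{p-2}\M^2\xi+a|\M\xi|^{q-2}\M^2\xi$ and $H=(\omega\lambda)^p+a(\omega\lambda)^q$, with $a=a(x,t)\ge0$ measurable. Then \eqref{impl} holds for any given $\sigma>0$ if $|\log\M(\cdot,t)|_{\BMO(\R^n)}$ is small and either
\begin{enumerate}
\item $|\log a(\cdot,t)|_{\BMO(\Omega)}$ is small, or
\item $[a(\cdot,t)]_{C^{0,\alpha}}$ is bounded, $\omega\in L^\infty(0,T;L^1_{\loc}(\R^n))$ and $q<p+\alpha/\beta$.
\end{enumerate}
It holds for small $\sigma$ if $\M={\rm I}_n$, $[a(\cdot,t)]_{C^{0,\alpha}}$ is bounded and $q\le p+\alpha/\beta$.

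\item Let $A=|\xi|^{p(x,t)-2}\xi$ and $H=\lambda^{p(x,t)}$, where $p\le p(x,t)\le q$ is measurable and has modulus of continuity $\varsigma$ in $x$. Then \eqref{impl} holds for all $\sigma>0$ if $\varsigma(r)\log(1/r)\to0$ as $r\to0$. It holds for small $\sigma$ if this quantity stays bounded.
\end{enumerate}
\end{corollary}

The gap $\alpha/\beta$ equals $2\alpha/(n+2)$ in the energy class and $\alpha$ for bounded solutions.

\begin{proof}
In each case \eqref{growth} and \eqref{mono} hold with $\vartheta=\min\{1,p-1\}$. We fix $K$ first and then choose $R_0$.

(1) The number $\log\omega$ is the largest eigenvalue of $\log\M$, so it is a $1$-Lipschitz function of $\log\M$. Moreover $A_\lambda=|\widehat\M\xi|^{p-2}\widehat\M^2\xi$, where $\log\widehat\M=\log\M-(\log\omega){\rm I}_n$ has spectrum in $[-\log\Lambda,0]$. Hence $A_\lambda$ is a Lipschitz function of $\log\M$, uniformly for $|\xi|\le2$, and Theorem~\ref{thm1} applies. The second claim follows from Theorem~\ref{thm2} and the openness of the Muckenhoupt classes.

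(2) Put $b=a(\omega\lambda)^{q-p}$. Then $\log H=p\log(\omega\lambda)+\log(1+b)$, and $A_\lambda$ is the convex combination of the normalized fields from (1) for $p$ and $q$, with weights $1/(1+b)$ and $b/(1+b)$. So it suffices to control the mean oscillation of $\log(1+b)$. We have
$$
\Big|\log\frac{1+b(x)}{1+b(y)}\Big|\le(q-p)\Big|\log\frac{\omega(x)}{\omega(y)}\Big|
+\min\Big\{\Big|\log\frac{a(x)}{a(y)}\Big|,\ |a(x)-a(y)|(\omega(x)\lambda)^{q-p}\Big\},
$$
which settles (a). In case (b) take $k\ge q$ with $(q-p)(\beta+n/k)<\alpha$. By Lemma~\ref{lem:JN}, $\omega(\cdot,t)$ is bounded in $L^k(\Omega)$. The mean of the last term over $B_r\times B_r$ is then at most $cK^{q-p}r^{\alpha-(q-p)(\beta+n/k)}$, which is small if $R_0$ is small. In the final case $H(x,t,\lambda)\le cH(y,t,\lambda)$ on admissible balls, and this gives \eqref{As} for every $s>1$.

(3) On an admissible ball, $\Theta_\lambda[B_r]\le c\,\varsigma(2r)$ and the oscillation of $\log H$ is at most $\varsigma(2r)\log(Kr^{-\beta})$. Both claims follow.
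\end{proof}

\begin{remark}
In this generality \eqref{impl} cannot be replaced by the implication $H(|F|)\in L^{1+\sigma}_{\loc}\Rightarrow H(|Du|)\in L^{1+\sigma}_{\loc}$ used in \cite{BCR,BB}. Indeed, $u=x_1$ solves \eqref{model} with $F=0$ and $\M=\omega(t){\rm I}_n$, and $H(|Du|)=\omega^p$ is then an arbitrary positive integrable function of $t$. Smallness cannot be dropped from Theorem~\ref{thm1} either, by the stationary example of Meyers \cite{Me}.
\end{remark}

\section{Problem setup}\label{sec3}

From now on we fix $Q$ and $Q'$ and assume \eqref{H}, \eqref{growth} and \eqref{As} with some $s\in(1,p)$. Statements about functions of $x$ are understood for a.e.\ fixed $t$.

\subsection{A capped maximal function}
We use two constants that depend only on $n$. The first, $\gamma\in(0,1/4]$, is fixed in \eqref{gamma}. The second, $\eps_0\in(0,1)$, is chosen in terms of $\gamma$ in Lemma~\ref{lem:trunc}. Let $K_0=\eps_0^{-1}\max\{1,|B_1|^{-1}\}$. After extending $u$ by zero, H\"older's inequality gives
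\begin{equation}\label{mean}
\fint_{B_r(y)}|u|\,dx\le\eps_0Kr^{1-\beta}\quad\text{for all }y\in\R^n,\ r>0.
\end{equation}
For $\lambda\ge\mu_0$ put $r_\lambda=(K/\lambda)^{1/\beta}\le R$. The quantity $\lambda r_\lambda=Kr_\lambda^{1-\beta}$ is nondecreasing in $\lambda$.

Take $\chi\in C_0^\infty(B_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $B_R$ and $|D\chi|\le2/R$, and let $f=\chi u$. Define $N=\mu_0$ outside $B_{3R}$ and
$$
N(x)=\max\Big\{\mu_0,\ \sup_{0<r\le R}\min\Big\{\frac1{\eps_0}\fint_{B_r(x)}|Du|\,dy,\ Kr^{-\beta}\Big\}\Big\}\quad\text{for }x\in B_{3R}.
$$
Then $N$ is finite a.e., and $O_\lambda=\{N>\lambda\}$ is an open subset of $B_{3R}$ for $\lambda\ge\mu_0$. The next lemma follows Hedberg's argument \cite{He}.

\begin{lemma}\label{lem:point}
Every $x\in\R^n$ with $\mu:=N(x)<\infty$ is a Lebesgue point of $f$, and
\begin{equation}\label{point}
|f(x)|\le c\eps_0\mu r_\mu,\qquad \fint_{B_r(x)}|f-f(x)|\,dy\le c\eps_0\mu r\quad\text{for all }r>0.
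\end{equation}
Moreover $|Du|+|Df|\le cN$ a.e.\ in $B_{3R}$. Here $c=c(n)$.
\end{lemma}

\begin{proof}
For $r\ge r_\mu$ the mean of $|u|$ over $B_r(x)$ is at most $\eps_0\mu r_\mu$, by \eqref{mean}. If $x\notin B_{3R}$, then $r_\mu=R$ and $f=0$ on $B_R(x)$, so \eqref{point} follows.

Let $x\in B_{3R}$. For $r<r_\mu$ we have $Kr^{-\beta}>\mu$, and therefore $\fint_{B_r(x)}|Du|\le\eps_0\mu$. Poincar\'e's inequality on dyadic balls shows that $x$ is a Lebesgue point of $u$ and that $\fint_{B_r(x)}|u-u(x)|\le c\eps_0\mu r$ for $r\le r_\mu$. Hence $|u(x)|\le c\eps_0\mu r_\mu\le c\eps_0\mu R$. Now \eqref{point} for $r\le r_\mu$ follows from $|f(y)-f(x)|\le|u(y)-u(x)|+2|u(x)||x-y|/R$, and for $r\ge r_\mu$ from the first sentence of the proof. Finally, $|Du|\le\eps_0N$ at Lebesgue points of $Du$, and $|Df|\le|Du|+2|u|/R$.
\end{proof}

We call a Lipschitz function $\eta:\R^n\to(0,1]$ \emph{$\lambda$-slow} if $\inf\eta>0$ and $r_\lambda|D\eta|\le\eta$. Such a function varies by a factor of at most $e^2$ on each ball of radius $r_\lambda$.

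\begin{lemma}\label{lem:max}
Let $\mu\ge\lambda\ge\mu_0$ and let $\eta$ be $\lambda$-slow. Then, with $c=c(\data,s,c_0)$,
\begin{align}
\int_{O_\mu}\eta H(\mu)\,dx&\le c\int_{B_{4R}\cap\{|Du|>\eps_0\mu/2\}}\eta\Big(\frac{\mu}{|Du|}\Big)^{p-s}H(|Du|)\,dx,\label{max1}\\
\int_{O_\lambda}\eta H(N)\,dx&\le c\int_{B_{4R}\cap\{|Du|>\eps_0\lambda/2\}}\eta H(|Du|)\,dx.\label{max2}
\end{align}
\end{lemma}

\begin{proof}
Let $g=|Du|$ where $|Du|>\eps_0\mu/2$, and $g=0$ elsewhere. Each point of $O_\mu$ is the center of a ball $B\subset B_{4R}$ of radius less than $r_\mu$ with $\fint_Bg>\eps_0\mu/2$. The pair $(B,\mu)$ is admissible, so H\"older's inequality and \eqref{As} give
$$
\int_B\eta H(\mu)\,dx\le c\int_B\eta\,(g/\mu)^sH(\mu)\,dx .
$$
Where $g>0$ we have $H(\mu)\le c(\mu/g)^pH(g)$. The Besicovitch covering theorem now yields \eqref{max1}. On $O_\lambda$ we have $H(N)\le cH(\lambda)+c\int_\lambda^NH(\mu)\,d\mu/\mu$. Thus \eqref{max2} follows from \eqref{max1} and Fubini's theorem, since $p>s$.
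\end{proof}

With $\eta=1$ and $\lambda=\mu_0$ we obtain
\begin{equation}\label{energy}
\int_{t_0}^{t_2}\!\!\int_{B_{3R}}H(N)\,dx\,dt\le c\,\mathcal E,\qquad \mathcal E:=\iint_Q\big[H(|Du|)+H(\mu_0)\big]<\infty .
\end{equation}

\subsection{Admissible test functions}
Fix $\lambda\ge\mu_0$ and a $\lambda$-slow function $\eta$ that does not depend on $t$. Let $P_\mu$ be the nearest point projection in $L^2(\R^n,\eta\,dx)$ onto the closed convex set of $\mu$-Lipschitz functions. We define
$$
v=P_\lambda f,\qquad h=P_{\lambda/4}f,\qquad z=f-v,\qquad d(x)=\min\{\dist(x,\R^n\setminus O_\lambda),r_\lambda\}.
$$
The projection is characterized by
\begin{equation}\label{VI}
\int_{\R^n}\eta z\,(g-v)\,dx\le0\quad\text{for all $\lambda$-Lipschitz }g\in L^2(\R^n).
\end{equation}

\begin{lemma}\label{lem:trunc}
If $\eps_0=\eps_0(n,\gamma)$ is small, then $v=h=f$ outside $O_\lambda$, and $|v-h|\le2\gamma\lambda d$. Moreover, a.e.\ in $O_\lambda$ and with $c=c(n)$,
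\begin{equation}\label{z}
|z|\le c\,dN,\qquad z^2\le cK^{2-p_m}N^{p_m},\qquad |D(\eta z)|+|D(\chi\eta z)|\le c\,\eta N .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{cone}
|v|\le\gamma\lambda r_\lambda,\qquad |v(x)-f(x_0)|\le\gamma\lambda|x-x_0|\quad\text{for all }x\in\R^n,\ x_0\notin O_\lambda .
\end{equation}
By symmetry it suffices to prove the upper bounds. Suppose that $y\in\R^n$, $k\in\R$ and $\rho\in(0,r_\lambda/2]$ satisfy
$$
v(y)\ge k+\lambda\rho\quad\text{and}\quad v(x)\le v(y)+\tfrac\lambda2|x-y|\ \text{ for all }x .
$$
Put $g(x)=\big(v(x)-v(y)+\lambda\rho-\lambda|x-y|\big)_+$. Then
$$
\lambda(\rho-2|x-y|)_+\le g(x)\le\lambda\big(\rho-\tfrac12|x-y|\big)_+,
$$
and $v-k\ge g$ on $\{g>0\}$. The function $v-g$ is the minimum of $v$ and a cone of slope $\lambda$, so it may be used in \eqref{VI}. This gives
$$
\int\eta g^2\,dx\le\int\eta(v-k)g\,dx\le\int\eta(f-k)g\,dx .
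$$
Since $\eta$ is $\lambda$-slow, we conclude that
\begin{equation}\label{lower}
\lambda\rho^{n+1}\le c(n)\int_{B_{2\rho}(y)}|f-k|\,dx .
\end{equation}

The function $v$ tends to zero at infinity, because it is Lipschitz and square integrable. If $\sup v>\gamma\lambda r_\lambda$, take for $y$ a maximum point, $k=0$ and $\rho=\gamma r_\lambda$. Then \eqref{lower} and \eqref{mean} give $\gamma^{n+1}\le c\eps_0$, which is false for small $\eps_0$.

Next let $k=f(x_0)$, and let $y$ maximize $v(x)-\gamma\lambda|x-x_0|$. If the second bound in \eqref{cone} fails, then $\rho:=(v(y)-k)/\lambda>\gamma|y-x_0|$. The first bound and \eqref{point} give $\rho\le(\gamma+c\eps_0)r_\lambda\le r_\lambda/2$. As $B_{2\rho}(y)\subset B_{2\rho/\gamma}(x_0)$, \eqref{lower} and \eqref{point} again give $\gamma^{n+1}\le c\eps_0$. This proves \eqref{cone}.

The same argument, with slope $\lambda/4$ and the same radius $r_\lambda$, proves \eqref{cone} for $h$. The first two assertions follow.

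Now let $x\in O_\lambda$ with $N=N(x)<\infty$. By \eqref{point} and \eqref{cone},
$$
|z(x)|\le cNr_N+\lambda r_\lambda\le cNr_N .
$$
This is the second estimate in \eqref{z}, and it gives the first when $d(x)=r_\lambda$. If $d(x)<r_\lambda$, take $x_0\notin O_\lambda$ with $|x-x_0|=d(x)$. Applying \eqref{point} at $x$ and at $x_0$ we get $|f(x)-f(x_0)|\le c\,dN$, while $|v(x)-f(x_0)|\le\lambda d$. The last estimate in \eqref{z} follows from $|Dz|\le|Df|+\lambda\le cN$ and $|z|\le cr_\lambda N$.
\end{proof}

In particular, $v$, $h$ and $z$ vanish outside $B_{3R}$, and $Dz=0$ a.e.\ outside $O_\lambda$. We now show that $\chi\eta z$ can be used as a test function. As in \cite{BGS}, we mollify only in space.

\begin{lemma}\label{lem:test}
Let $\theta\ge0$ be absolutely continuous on $[t_0,t_2]$ with $\theta(t_0)=0$. Then
\begin{equation}\label{test}
\iint_Q\theta\,\<A(Du)-G(F),D(\chi\eta z)\>\le\frac12\iint_Q\theta'\eta z^2 .
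\end{equation}
\end{lemma}

\begin{proof}
Write $J=A(Du)-G(F)\in L^1(\Omega_T)$, $f_r=f*\phi_r$, $v_r=P_\lambda f_r$ and $z_r=f_r-v_r$, for $0<r<R$. By \eqref{eq},
$$
\partial_tf_r=\dive\big((\chi J)*\phi_r\big)-\<J,D\chi\>*\phi_r\in L^1(0,T;L^2(\R^n)).
$$
In a Hilbert space, half the squared distance to a closed convex set is a $C^1$ function whose gradient is the identity minus the projection. Hence $t\mapsto\frac12\int\eta z_r^2\,dx$ is absolutely continuous, with derivative $\int\eta z_r\partial_tf_r\,dx$. We multiply by $\theta$, integrate, and drop the nonnegative term at $t_2$:
$$
\iint_Q\theta\,\big\<J,D\big(\chi\,[(\eta z_r)*\phi_r]\big)\big\>\le\frac12\int_{t_0}^{t_2}\!\!\int_{\R^n}\theta'\eta z_r^2\,dx\,dt .
$$

Let $r\to0$. Since $P_\lambda$ is nonexpansive and $P_\lambda0=0$, we have $v_r\to v$ and $z_r\to z$ in $L^2(\R^n)$ for a.e.\ $t$, with bounds uniform in $r$ and $t$. So the right-hand side converges. The functions $(\eta v_r)*\phi_r$ are uniformly bounded in $W^{1,\infty}(\R^n)$ and converge weakly$^*$ to $\eta v$ for a.e.\ $t$. As $J\in L^1$, their contribution to the left-hand side converges.

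Finally, $(\eta f_r)*\phi_r$ and its gradient converge a.e.\ to $\eta f$ and $D(\eta f)$. By \eqref{point}, $|f_r|+|Df_r|\le cN(x)$ on $B_r(x)$, so both are bounded by a fixed multiple of $N$. The function $|J|N$ is integrable on $B_{3R}\times(t_0,t_2)$ by \eqref{young} and \eqref{energy}. Dominated convergence finishes the proof.
\end{proof}

\section{Properties of a reference problem}\label{sec4}

\subsection{The problem with smooth coefficients}
The resolvent of an $x$-independent monotone operator preserves Lipschitz bounds, and this gives a sign in \eqref{VI}, as in \cite{BS}. We compensate for the dependence on $x$ by a term of order zero. Derivatives of vector fields are measured in the Euclidean norm.

\begin{lemma}\label{lem:ref}
Let $W\subset\R^n$ be bounded and open. Let $v,h\in W^{1,\infty}(\R^n)$ and $\varphi\in W^{1,1}(\R^n)$ have compact support in $W$. Assume that $|Dv|\le1$, $|Dh|\le1/4$ and
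\begin{equation}\label{VI2}
\int\varphi\,(g-v)\,dx\le0\quad\text{for every $1$-Lipschitz }g:\R^n\to\R .
\end{equation}
Let $\bar A\in C^\infty(W\times B_{3/2}(0);\R^n)$ and positive functions $\bar\nu,\kappa\in C^\infty(W)$ satisfy
\begin{equation}\label{hyp}
\<D_\xi\bar A\,\zeta,\zeta\>\ge\bar\nu|\zeta|^2,\qquad
n|D_x^2\bar A|+\frac{|D_xD_\xi\bar A|^2}{\bar\nu}\le\frac\kappa4,\qquad |v-h||D\kappa|\le\frac\kappa4 .
\end{equation}
Then
$$
\int\<\bar A(x,Dv),D\varphi\>\,dx\ge-\int\kappa|v-h||\varphi|\,dx .
$$
\end{lemma}

\begin{proof}
We first extend the data. Let $E$ be the union of the three supports. Choose cut-off functions with values in $[0,1]$ as follows: $\chi_1\in C_0^\infty(W)$ equals $1$ on an open set $W_1\supset E$; $\chi_2\in C_0^\infty(W_1)$ equals $1$ near $E$; and $\chi_3\in C_0^\infty(B_{3/2}(0))$ equals $1$ on $B_{5/4}(0)$. Let $y$ be smooth and nondecreasing, with $y=0$ on $[0,9/8]$ and $y=1$ on $[5/4,\infty)$. Replace $\bar A$ and $\kappa$ by
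$$
\chi_1(x)\big[\chi_3(\xi)\bar A(x,\xi)+C_1y(|\xi|)\xi\big]+(1-\chi_1(x))\xi
\qquad\text{and}\qquad \chi_1\kappa+C_2(1-\chi_2).
$$
For large $C_1$ the new field is uniformly monotone on $\R^n\times\R^n$, and it is unchanged on $W_1\times B_{9/8}(0)$. Outside that set we let $\bar\nu$ be its ellipticity constant. The function $\kappa$ is unchanged near $E$, has not decreased in $W_1$, and is at least $C_2$ outside $W_1$. So \eqref{hyp} holds on $\R^n\times B_{9/8}(0)$ for large $C_2$. All data are independent of $x$ outside $W$, and we regard them as defined on a large flat torus.

For small $\tau>0$ let $v_\tau=v*\phi_{\tau^2}$ and $h_\tau=h*\phi_{\tau^2}$. Consider on the torus the problem
\begin{equation}\label{ref}
g-\tau\dive\bar A(x,Dg)+\tau\kappa\,(g-h_\tau)=v_\tau .
\end{equation}
It has a solution $g\in W^{1,2}$ by the Minty--Browder theorem. The equation is uniformly elliptic with smooth data and linear growth, so $g$ is smooth \cite[Chapter 4]{LU}. Below, $C$ denotes constants independent of $\tau$.

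Let $\tilde v=v*\phi_{\sqrt\tau}$, so that $|\tilde v-v|\le\sqrt\tau$ and $|D^2\tilde v|\le C/\sqrt\tau$. At a maximum point of $g-\tilde v$ we have $\dive\bar A(x,Dg)\le\dive\bar A(x,D\tilde v)\le C/\sqrt\tau$, and \eqref{ref} gives $g-\tilde v\le C\sqrt\tau$. The same argument applies at a minimum point. Thus, for small $\tau$,
\begin{equation}\label{close}
|g-v|\le C\sqrt\tau\qquad\text{and}\qquad|g-h_\tau||D\kappa|\le\kappa/2 .
\end{equation}

We claim that $\Sigma:=\max|Dg|\le1$. Suppose that $\Sigma>1$. With summation over repeated indices,
$$
\<Dg,D\dive\bar A(x,Dg)\>=\partial_i\Big(\bar A^i_{\xi_j}\partial_j\frac{|Dg|^2}2\Big)-\bar A^i_{\xi_j}g_{jk}g_{ik}+g_k\big(\bar A^i_{x_kx_i}+\bar A^i_{x_k\xi_j}g_{ij}\big).
$$
At a maximum point of $|Dg|$ the first term on the right is nonpositive, and the second is at most $-\bar\nu|D^2g|^2$. By Young's inequality the whole expression is at most
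$$
Z:=n\Sigma|D_x^2\bar A|+\Sigma^2|D_xD_\xi\bar A|^2/\bar\nu .
$$
We differentiate \eqref{ref} and multiply by $Dg$. Using $|Dv_\tau|\le1$, $|Dh_\tau|\le1/4$ and \eqref{close}, we find at that point
$$
\Sigma^2-\Sigma+\tau\kappa\Sigma^2/4\le\tau Z .
$$
The form of the extension gives $Z\le C\Sigma^2$, and hence $\Sigma<9/8$ for small $\tau$. Then \eqref{hyp} applies and gives $Z\le\kappa\Sigma^2/4$. So $\Sigma^2\le\Sigma$, a contradiction.

Next we test \eqref{ref} with $g-v$. Since $(g-v_\tau)(g-v)\ge-\tau^4$, \eqref{close} yields
$$
\limsup_{\tau\to0}\int\<\bar A(x,Dg),Dg-Dv\>\,dx\le0 .
$$
As $Dg\rightharpoonup Dv$, uniform monotonicity gives $Dg\to Dv$ in $L^2$.

Finally, the periodic function $g$ is $1$-Lipschitz. We insert it into \eqref{VI2} and use \eqref{ref}:
$$
\int\<\bar A(x,Dg),D\varphi\>\,dx+\int\kappa\,(g-h_\tau)\varphi\,dx\ge\frac1\tau\int\varphi\,(v_\tau-v)\,dx\ge-\tau\|\varphi\|_{L^1}.
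$$
The lemma follows as $\tau\to0$, because $|Dg|\le1$.
\end{proof}

\subsection{Freezing the logarithm}
We return to the functions $v$, $h$, $z$ and $d$ of Section~\ref{sec3}.

\begin{proposition}\label{prop}
Assume also \eqref{mono}. For each $\eps\in(0,1/2)$ there is $\delta=\delta(\data,\vartheta,\eps)\in(0,1]$ such that, if $(\log H,A)$ is $\delta$-vanishing in space, then
$$
\int_{B_{3R}}\<A(Dv),D(\eta z)\>\,dx\ge-c\,\eps^\vartheta\int_{O_\lambda}\eta H(N)\,dx,\qquad c=c(\data).
$$
\end{proposition}

\begin{proof}
Put $w=H(\cdot,\lambda)$, so that $\lambda A(x,Dv)=wA_\lambda(x,Dv/\lambda)$. By \eqref{growth} and \eqref{mono}, the field $A_\lambda(x,\cdot)$ is monotone and has $C^{0,\vartheta}$-norm at most $c(\data)$ on $\{|\xi|\le2\}$.

Fix $\rho\in(0,r_\lambda)$ and apply Lemma~\ref{lem:cover} with $\ell=\max\{d,\rho\}$. We keep only the finitely many balls that meet $\overline{B_{3R}}$. Their functions $\psi_i$ sum to $1$ on a neighborhood $W$ of $\overline{B_{3R}}$. Also $4B_i\subset B_{7R/2}$, and each pair $(4B_i,\lambda)$ is admissible. With $w_i=(w)^{\log}_{B_i}$, define on $W$
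\begin{gather*}
\bar w=\exp\Big(\sum_i\psi_i\log w_i\Big),\qquad \tilde A(x,\xi)=\sum_i\psi_i(x)\,(A_\lambda(\cdot,\xi))_{B_i},\\
\bar A(x,\xi)=\bar w(x)\big[(\tilde A(x,\cdot)*\phi_\eps)(\xi)+\eps\xi\big],\qquad \bar\nu=\eps\bar w,\qquad \kappa=\eps\bar w\sum_i\psi_ir_i^{-2}.
\end{gather*}

If $B_j$ meets $B_i$, the $\delta$-vanishing condition on $4B_i$ gives
\begin{equation}\label{neigh}
|\log w_i-\log w_j|+\sup_{|\xi|\le2}\big|(A_\lambda(\cdot,\xi))_{B_i}-(A_\lambda(\cdot,\xi))_{B_j}\big|\le c(n)\delta .
\end{equation}
Hence $|D^k\log\bar w|+|D_x^k\tilde A|\le c(n)\delta\ell^{-k}$ for $k=1,2$. It follows that, for $|\xi|<3/2$,
$$
|D_x^2\bar A|\le\frac{c\delta\bar w}{\ell^2},\qquad |D_xD_\xi\bar A|\le\frac{c\delta\bar w}{\eps\ell},\qquad
\frac{\eps\bar w}{\ell^2}\le\kappa\le\frac{c\eps\bar w}{\ell^2},\qquad |D\kappa|\le\frac{c_*\kappa}{\ell},
$$
where $c_*\ge1$ depends only on $n$. We fix
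\begin{equation}\label{gamma}
\gamma=\frac1{8c_*}.
\end{equation}

We apply Lemma~\ref{lem:ref} to $v/\lambda$, $h/\lambda$ and $\varphi=\eta z/\lambda$. The first condition in \eqref{hyp} holds because averages of monotone fields are monotone. The second holds once $c(\delta+\delta^2\eps^{-3})\le\eps/4$. The third follows from $|v-h|\le2\gamma\lambda\ell$. Condition \eqref{VI2} follows from \eqref{VI}, since every Lipschitz function agrees on $B_{3R}$ with a compactly supported one that has the same Lipschitz bound. Set
$$
\Xi(x)=\eps\bar w(x)+\sup_{|\xi|\le1}|w(x)A_\lambda(x,\xi)-\bar A(x,\xi)| .
$$
By Lemma~\ref{lem:trunc}, on $O_\lambda$ we have $\kappa|v-h||\varphi|/\lambda\le c\eps\bar w\eta N/\lambda$ and $|D\varphi|\le c\eta N/\lambda$. Therefore
\begin{equation}\label{err}
-\int\<A(Dv),D(\eta z)\>\,dx\le c\int_{O_\lambda}\eta\,\Xi\,\frac N\lambda\,dx
\le c\eps^\vartheta\int_{O_\lambda}\eta H(N)\,dx+c\eps^{-\frac\vartheta{p-1}}\int_{O_\lambda}\eta Y\,dx,
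\end{equation}
where $Y=w\,(\Xi/w)^{p'}$ and $p'=p/(p-1)$. Here we used Young's inequality and $w(N/\lambda)^p\le H(N)$.

It remains to estimate $Y$. From \eqref{neigh} and the identity
$$
wA_\lambda-\bar A=w(A_\lambda-\tilde A)+(w-\bar w)\tilde A+\bar w(\tilde A-\tilde A*\phi_\eps)-\eps\bar w\xi
$$
we obtain, on $B_i\cap W$,
$$
\frac\Xi w\le\Theta_\lambda[B_i]+c\Big|1-\frac{w_i}w\Big|+c(\delta+\eps^\vartheta)\Big(1+\frac{w_i}w\Big).
$$
The function $\Theta_\lambda[B_i]$ is bounded by $c$ and has mean at most $\delta$. Every ball inside $B_i$ is admissible with $\lambda$, so $|\log w|_{\BMO(B_i)}\le\delta$. If $\delta$ is small, Lemma~\ref{lem:JN} shows that the right-hand side has averaged $L^{4p'}(B_i)$-norm at most $c\eps^\vartheta$, and that $(\fint_{B_i}w^4)^{1/4}\le2w_i$. Consequently
\begin{equation}\label{Y}
\Big(\frac1{|B_i|}\int_{B_i\cap W}Y^2\,dx\Big)^{1/2}\le c\eps^{\vartheta p'}w_i\le c\eps^{\vartheta p'}\fint_{B_i}w\,dx .
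\end{equation}

If $B_i$ contains a point $x$ with $d(x)\ge\rho$, then $19r_i\le d(x)$, so $B_i\subset O_\lambda$. Summing \eqref{Y} over these balls gives
$$
\int_{\{d\ge\rho\}}\eta Y\,dx\le c\eps^{\vartheta p'}\int_{O_\lambda}\eta w\,dx\le c\eps^{\vartheta p'}\int_{O_\lambda}\eta H(N)\,dx .
$$
Summing the square of \eqref{Y} over all balls gives $\|Y\|_{L^2(W)}\le c\|w\|_{L^2(B_{7R/2})}$. This bound is finite by Lemma~\ref{lem:JN} and does not depend on $\rho$. Since $O_\lambda$ is open and bounded, $|O_\lambda\cap\{d<\rho\}|\to0$ as $\rho\to0$, and so the integral of $\eta Y$ over this set tends to zero. We insert these estimates into \eqref{err} and let $\rho\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}
We may assume that the right-hand side of \eqref{est} is finite. We first arrange that \eqref{As} holds with
\begin{equation}\label{s}
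1<s<p\quad\text{and}\quad s(p_m+\sigma)\le p+\sigma .
\end{equation}
For Theorem~\ref{thm1}, such an $s$ exists by \eqref{pm}, and Lemma~\ref{lem:JN} gives \eqref{As} with $c_0=4$ when $\delta$ is small. For Theorem~\ref{thm2}, we take $\sigma_0\le1$ so small that \eqref{s} holds for $\sigma\le\sigma_0$. In that case the constants in Steps 1--3 do not depend on $\sigma$. The parameter $\eps\in(0,1/2)$ will be chosen in Step 3, and until then constants denoted by $c$ do not depend on it.

\smallskip
\emph{Step 1: Cut-off functions.}
Let $\zeta$ be Lipschitz with $0\le\zeta\le1$, $\zeta=1$ on $B_{R/2}$, $\zeta=0$ outside $B_R$ and $|D\zeta|\le2/R$. Set $\eta_\lambda=1$ for $0<\lambda<\mu_0$, and
$$
\eta_\lambda=\max\Big\{\zeta,\Big(\frac{\mu_0}\lambda\Big)^{\frac1{2\beta}}\Big\}^{2\beta(\sigma+1)}\quad\text{for }\lambda\ge\mu_0 .
$$
Then $\eta_\lambda$ is nonincreasing in $\lambda$ and equals $1$ on $B_{R/2}$. For $\lambda\ge\mu_0$ it equals $(\mu_0/\lambda)^{\sigma+1}$ outside $B_R$. Since $r_\lambda=R(\mu_0/\lambda)^{1/\beta}$,
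\begin{equation}\label{slow}
r_\lambda|D\eta_\lambda|\le\eps\eta_\lambda\quad\text{for }\lambda\ge\lambda_0:=\Big(\frac{4\beta(\sigma+1)}\eps\Big)^{2\beta}\mu_0 .
\end{equation}

The cut-off in time is adapted to $H$. Let $\varrho(t)=\fint_{B_{4R}}H(x,t,1)\,dx$ and $j=(p+\sigma)/(p-p_m)>1$. Define
$$
\psi(t)=\min\Big\{1,\frac1\Gamma\int_{t_0}^t\varrho\Big\},\qquad \theta=\psi^j,\qquad
S(x,t)=\mu_1\Big(\frac{\varrho(t)}{\eps\psi(t)H(x,t,1)}\Big)^{\frac1{p-p_m}} .
$$
Then $\theta(t_0)=0$ and $\theta=1$ on $[t_1,t_2]$. The second condition in \eqref{s} means that $j-1\le1/(s-1)$. So \eqref{As} for the admissible pair $(B_{4R},1)$ yields
\begin{equation}\label{S}
\iint_Q\theta H(1)S^{p+\sigma}=\frac{\mu_1^{p+\sigma}}{\eps^{j}}\iint_Q\varrho\Big(\frac\varrho{H(1)}\Big)^{j-1}
\le c_\eps\mu_1^{p+\sigma}\iint_QH(1)\le c_\eps\mu_*^\sigma\iint_QH(\mu_*).
\end{equation}

\smallskip
\emph{Step 2: Testing the equation.}
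With $\eps'=\eps^{1/(p-1)}$ we introduce
\begin{align*}
\Phi(\lambda,\mu)&=\iint_{Q\cap\{|Du|>\mu\}}\theta\eta_\lambda H(|Du|),\\
\mathcal R(\lambda)&=\Big(\frac{\mu_0}\lambda\Big)^{\sigma+1}\mathcal E+\iint_{Q\cap\{|F|>\eps'\lambda\}}H(|F|)+\iint_{Q\cap\{S>\lambda\}}\theta H(1)S^p .
\end{align*}
Fix $\lambda\ge\lambda_0$, take $\eta=\eta_\lambda$ in Section~\ref{sec3}, and write $\mathcal O=Q\cap\{N>\lambda\}$. All integrands in \eqref{test} vanish outside $\mathcal O$. On $\mathcal O$ we make three estimates.

First, $0\le\theta'\le j\theta\varrho/(\Gamma\psi)$. Using \eqref{z}, and distinguishing the cases $N\ge S$ and $N<S$, we get
$$
\theta'z^2\le c\eps\theta H(1)S^{p-p_m}N^{p_m}\le c\eps\theta H(N)+c\theta H(1)S^p\mathbf 1_{\{S>\lambda\}} .
$$
Second, distinguishing the cases $|F|\le\eps'N$ and $|F|>\eps'N$,
$$
|G(F)||D(\chi\eta z)|\le c\eta\frac{H(|F|)}{|F|}N\le c\eps\eta H(N)+c_\eps H(|F|)\mathbf 1_{\{|F|>\eps'\lambda\}} .
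$$
Third, the difference $\<A(Du),D(\chi\eta z)\>-\<A(Df),D(\eta z)\>$ vanishes for $x\in B_R$. Elsewhere its modulus is at most $c(\mu_0/\lambda)^{\sigma+1}H(N)$.

Combining these estimates with \eqref{test} and \eqref{energy}, we obtain
\begin{equation}\label{basic}
\iint_{\mathcal O}\theta\,\<A(Df),D(\eta z)\>\le c\eps\iint_{\mathcal O}\theta\eta H(N)+c_\eps\mathcal R(\lambda).
\end{equation}
We also record that \eqref{z}, \eqref{slow} and \eqref{max2} give
\begin{equation}\label{aux}
\big(|A(Df)|+|A(Dv)|\big)|zD\eta|\le c\eps\eta H(N)\ \text{ on }\mathcal O,\qquad
\iint_{\mathcal O}\theta\eta H(N)\le c\,\Phi(\lambda,\eps_0\lambda/2).
\end{equation}

\smallskip
\emph{Step 3: Estimates on level sets.}
We show that there are $C_*\ge1$ and $\tau\in(0,1)$ such that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{good}
\Phi(\lambda,C_*\lambda)\le\tau\,\Phi(\lambda,\eps_0\lambda/2)+c_\eps\mathcal R(\lambda),
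\qquad\text{where}\quad\tau\Big(\frac{2C_*}{\eps_0}\Big)^\sigma<1 .
\end{equation}
In both cases we use that $Df=Du$ on $B_R$, and that the part of $\Phi$ outside $B_R$ is at most $\mathcal R(\lambda)$.

Consider Theorem~\ref{thm1}. Choose $C_*\ge1$ with $L(C_*^{-1}+C_*^{1-p})\le\nu/2$. Since $|Dv|\le\lambda$, \eqref{growth} and \eqref{mono} imply
$$
\<A(Df)-A(Dv),Dz\>\ge\frac\nu2H(|Df|)\mathbf 1_{\{|Df|>C_*\lambda\}} .
$$
We split
$$
\<A(Df),D(\eta z)\>=\eta\<A(Df)-A(Dv),Dz\>+z\<A(Df)-A(Dv),D\eta\>+\<A(Dv),D(\eta z)\>
$$
and apply Proposition~\ref{prop} to the last term on each time slice. With \eqref{basic} and \eqref{aux}, this gives the first inequality in \eqref{good} with $\tau=c\eps^\vartheta$. We choose $\eps$ so that $\tau(2C_*/\eps_0)^\sigma\le1/2$, and this determines $\delta$.

Consider now Theorem~\ref{thm2}. By \eqref{growth} and \eqref{young},
$$
\<A(Df),Dz\>\ge\frac\nu2H(|Df|)-cH(\lambda).
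$$
Almost every point of $B_R$ with $|Du|>\lambda$ lies in $O_\lambda$. So \eqref{basic} and \eqref{aux} give
$$
\Phi(\lambda,\lambda)\le c\iint_{\mathcal O}\theta\eta H(\lambda)+c\eps\,\Phi(\lambda,\eps_0\lambda/2)+c_\eps\mathcal R(\lambda).
$$
We estimate the integral by \eqref{max1} with $\mu=\lambda$, and split the result at $|Du|=C_*\lambda$. For $\Phi_1=\Phi(\lambda,C_*\lambda)$ and $\Phi_2=\Phi(\lambda,\eps_0\lambda/2)$ this yields
$$
\Phi_1\le c_1C_*^{s-p}\Phi_1+c_1(\Phi_2-\Phi_1)+c_1\eps\Phi_2+c_\eps\mathcal R(\lambda),\qquad c_1=c_1(\data,s,c_0).
$$
Choose $C_*$ and $\eps$ with $c_1C_*^{s-p}\le1/2$ and $c_1\eps\le1/4$. Then the first inequality in \eqref{good} holds with $\tau=(c_1+\frac14)/(c_1+\frac12)$. The second holds for $\sigma\le\sigma_0$ after decreasing $\sigma_0$.

\smallskip
\emph{Step 4: Conclusion.}
Let $\Psi(\lambda)=\Phi(\lambda,C_*\lambda)\le\mathcal E$ and $b=2C_*/\eps_0$. Since $\eta_\lambda\le\eta_{\lambda/b}$, \eqref{good} implies
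$$
\Psi(\lambda)\le\tau\Psi(\lambda/b)+c\,\mathcal R(\lambda)\quad\text{for }\lambda\ge\lambda_0 .
$$
The integrals $I_k=\int_0^k\lambda^{\sigma-1}\Psi(\lambda)\,d\lambda$ are finite and satisfy
$$
I_k\le\tau b^\sigma I_k+\frac{\lambda_0^\sigma}\sigma\mathcal E+c\int_{\lambda_0}^\infty\lambda^{\sigma-1}\mathcal R(\lambda)\,d\lambda .
$$
We absorb the first term on the right and let $k\to\infty$. Recall that $\lambda_0=c\mu_0$ and that $\theta\eta_\lambda=1$ on $Q'$. Fubini's theorem then gives
$$
\iint_{Q'}H(|Du|)|Du|^\sigma\le c\mu_0^\sigma\mathcal E+c\iint_QH(|F|)|F|^\sigma+c\iint_Q\theta H(1)S^{p+\sigma}.
$$
Together with \eqref{S} and $\mu_0\le\mu_*$, this proves \eqref{est}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{86} (1984).

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. \textbf{136} (2007).

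\bibitem{ADKO} D. Adamadze, L. Diening, T. Kopaliani and J. Ok, \emph{Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, SIAM J. Math. Anal. \textbf{54} (2022).

\bibitem{BB} P. Baroni and V. B\"ogelein, \emph{Calder\'on--Zygmund estimates for parabolic $p(x,t)$-Laplacian systems}, Rev. Mat. Iberoam. \textbf{30} (2014).

\bibitem{BD} V. B\"ogelein and F. Duzaar, \emph{Higher integrability for parabolic systems with non-standard growth and degenerate diffusions}, Publ. Mat. \textbf{55} (2011).

\bibitem{BS} H. Brezis and G. Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France \textbf{96} (1968).

\bibitem{BGS} M. Bul\'\i\v{c}ek, P. Gwiazda and J. Skrzeczkowski, \emph{Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function}, J. Differential Equations \textbf{290} (2021).

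\bibitem{BCR} S.-S. Byun, Y. Cho and S. Ryu, \emph{Calder\'on--Zygmund estimates for double phase problems with matrix weights}, arXiv preprint (2025).

\bibitem{BK} S.-S. Byun and H. Kim, \emph{Calder\'on--Zygmund estimates for generalized double phase equations with matrix weights}, arXiv:2604.06780.

\bibitem{BOR} S.-S. Byun, J. Ok and S. Ryu, \emph{Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains}, J. Differential Equations \textbf{254} (2013).

\bibitem{CMP} D. Cao, T. Mengesha and T. Phan, \emph{Weighted-$W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations}, Indiana Univ. Math. J. \textbf{67} (2018).

\bibitem{CS} F. Chiarenza and R. Serapioni, \emph{A Harnack inequality for degenerate parabolic equations}, Comm. Partial Differential Equations \textbf{9} (1984).

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.

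\bibitem{DP} H. Dong and T. Phan, \emph{Parabolic and elliptic equations with singular or degenerate coefficients: the Dirichlet problem}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{FP} J. Fang and T. Phan, \emph{Weighted $W^{1,p}$-estimates for parabolic equations of Fabes--Kenig--Serapioni singular-degenerate type}, preprint.

\bibitem{HO} P. H\"ast\"o and J. Ok, \emph{Higher integrability for parabolic PDEs with generalized Orlicz growth}, preprint (2025).

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972).

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KO} B. Kim and J. Oh, \emph{Interpolative refinement of gap bound conditions for singular parabolic double phase problems}, arXiv:2601.01571.

\bibitem{K} W. Kim, \emph{Calder\'on--Zygmund type estimate for the parabolic double-phase system}, arXiv preprint (2023).

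\bibitem{KKM} W. Kim, J. Kinnunen and K. Moring, \emph{Gradient higher integrability for degenerate parabolic double-phase systems}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{KL1} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. \textbf{102} (2000).

\bibitem{KL2} J. Kinnunen and J. L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. \textbf{40} (2002).

\bibitem{Kr} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963).

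\bibitem{SS} A. Sen and J. Siltakoski, \emph{Higher integrability for parabolic double phase equations with an improved gap bound}, arXiv:2606.10590.

\bibitem{ZP} V. V. Zhikov and S. E. Pastukhova, \emph{On the property of higher integrability for parabolic systems of variable order of nonlinearity}, Math. Notes \textbf{87} (2010).

\end{thebibliography}

\end{document}
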